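\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Two ``divergent'' Ramanujan-type $q$-supercongruences\\[5pt]
modulo all powers of a cyclotomic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
Guo found $q$-analogues, modulo $[n]\Phi_n(q)^2$, of two ``divergent'' Ramanujan-type supercongruences of Guillera and Zudilin.
We extend both to sums of length $mn$ and to every power of $\Phi_n(q)$: to each order, the error is a fixed hypergeometric term
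times a polynomial in $m$. For the first sum we compute the error explicitly modulo $\Phi_n(q)^5$. We obtain $q$-analogues of
supercongruences of Wang--Hu and Mao--Zhang involving Bernoulli and Euler numbers, and a Dwork-type $q$-congruence modulo
fourth powers. We also prove a conjecture of Guo modulo $[n]\Phi_n(q)^4$.

\section{Introduction}
Let $p$ be an odd prime and $(a)_k=a(a+1)\cdots(a+k-1)$. Guillera and Zudilin \cite{GuZu} showed that two divergent Ramanujan-type
series for $1/\pi$ have the arithmetic counterparts
\begin{align*}
\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^3}{k!^3}(3k+1)4^k&\equiv p\pmod{p^3},\\[3pt]
\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^3}{k!^3}(3k+1)(-8)^k&\equiv(-1)^{\frac{p-1}2}p\pmod{p^3}.
\end{align*}
Write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$ and $[j]=(1-q^j)/(1-q)$ for $j\in\mathbb Z$, and let $\Phi_n(q)$ be the $n$-th
cyclotomic polynomial. A congruence between rational functions means that the modulus divides, in $\mathbb Q[q]$, the numerator
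of their difference in lowest terms. The sums above are values at $q=1$ of
\begin{align*}
S_N(q)=\sum_{k=0}^{N-1}[3k+1]\frac{(q;q^2)_k^3\,q^{-\binom{k+1}2}}{(q;q)_k^2(q^2;q^2)_k},\qquad
T_N(q)=\sum_{k=0}^{N-1}(-1)^k[3k+1]\frac{(q;q^2)_k^3}{(q;q)_k^3}.
\end{align*}
Using the $q$-WZ method, Guo \cite[Theorems 1.1 and 1.3]{Guo} proved that, for odd $n$,
\begin{align}
S_n(q)\equiv S_{(n+1)/2}(q)&\equiv q^{\frac{1-n}2}[n]\pmod{[n]\Phi_n(q)^2},\label{eq:guo}\\[3pt]
T_n(q)&\equiv(-1)^{\frac{n-1}2}q^{\frac{(n-1)^2}4}[n]\pmod{[n]\Phi_n(q)^2}.\label{eq:guoT}
\end{align}

The congruence \eqref{eq:guo} has since been refined in two directions by creative microscoping \cite{GZ19}.
Guo \cite[Theorem 1.3]{Guo4} gained one power of $\Phi_n(q)$ for the longer sum:
\begin{align}
S_n(q)\equiv q^{\frac{1-n}2}\left([n]+\frac{(n^2-1)(1-q)^2}{24}[n]^3\right)\pmod{[n]\Phi_n(q)^3}.\label{eq:guo4}
\end{align}
Guo and Zudilin \cite[Theorem 1.2]{GZ21} proved, for odd $n>1$, the Dwork-type congruence
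\begin{align}
S_{n^r}(q)\equiv q^{\frac{1-n}2}[n]S_{n^{r-1}}(q^n)\quad\Big({\rm mod}\ [n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2\Big)\label{eq:dwork}
\end{align}
and its companion for the shorter sum. More is known at $q=1$. For $p>3$, Wang and Hu \cite{WH} and Mao and Zhang \cite{MZ},
respectively, confirmed the following conjectures of Sun \cite{Sun}, which involve the Bernoulli and Euler numbers:
\begin{align}
S_{p^r}(1)&\equiv p^r+\tfrac76p^{r+3}B_{p-3}\pmod{p^{r+4}},\label{eq:WH}\\[3pt]
S_{(p+1)/2}(1)&\equiv p+2(-1)^{\frac{p-1}2}p^3E_{p-3}\pmod{p^4}.\label{eq:MZ}
\end{align}
We are not aware of earlier $q$-analogues of \eqref{eq:WH} or \eqref{eq:MZ}.

Our first theorem strengthens \eqref{eq:guo4} and \eqref{eq:dwork} at the same time. For $m\geqslant1$ put
$$
\Gamma_m(q)=\frac{(q^3;q^2)_{m-1}^3\,q^{-m(m+3)/2}}{(q;q)_{m-1}^2(q^2;q^2)_{m-1}},\qquad
\gamma_m=\Gamma_m(1)=\frac{2m^3}{16^m}\binom{2m}m^3.
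$$

\begin{thm}\label{thm:five}
Let $n>1$ be odd and $m\geqslant1$. Then
\begin{align}
S_{mn}(q)\equiv q^{\frac{1-n}2}[n]S_m(q^n)+[n]^3\,\Gamma_m(q^n)\sum_{\substack{0\leqslant k<mn\\ n\nmid2k+1}}\frac{q^{k+1}}{[2k+1-mn]^2}
\label{eq:main}
\end{align}
modulo $\Phi_n(q)\prod_d\Phi_d(q)^4$, where $d$ runs over the odd positive integers with $n\mid d\mid mn$.
If $m$ is odd, then \eqref{eq:main} also holds modulo $[mn]$. In particular,
\begin{align}
S_n(q)\equiv q^{\frac{1-n}2}[n]+q^{\frac{1-3n}2}[n]^3\sum_{k=1}^{(n-1)/2}\frac{q^k(1+q^{2k})}{[2k]^2}\pmod{[n]\Phi_n(q)^4}.\label{eq:m1}
\end{align}
\end{thm}

Since $\sum_{k=1}^{(p-1)/2}k^{-2}\equiv\frac73pB_{p-3}\pmod{p^2}$ for $p>3$, the congruence \eqref{eq:m1} is a $q$-analogue of
\eqref{eq:WH}. For $m=n^{r-1}$, the congruence \eqref{eq:main} holds modulo $[n^r]\Phi_n(q)\prod_{j=1}^r\Phi_{n^j}(q)^3$.
It is thus a $q$-analogue of the following statement from \cite[Conjecture 7.3]{Guo}, which \eqref{eq:dwork} gives only modulo $p^{3r}$.

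\begin{cor}\label{cor:p}
Let $p>2$ and $r\geqslant1$. Then $S_{p^r}(1)\equiv pS_{p^{r-1}}(1)\pmod{p^{4r-\delta_{p,3}}}$, where $\delta$ is the Kronecker delta.
\end{cor}

The next theorem removes the bound on the exponent. The two sums in \eqref{eq:guo} correspond to $m=1$ and $i=0,\frac{n-1}2$.

\begin{thm}\label{thm:all}
Let $n>1$ be odd, $0\leqslant i\leqslant\frac{n-1}2$ and $\nu\geqslant0$. There is a polynomial $P(x)\in\mathbb Q[q][x]$, of degree
at most $1+\lfloor3\nu/2\rfloor$ in $x$, such that for all $m\geqslant1$,
\begin{align*}
S_{mn-i}(q)\equiv q^{\frac{1-n}2}[n]S_m(q^n)+\gamma_m[n]^3P(m)\pmod{\Phi_n(q)^{\nu+4}}.
\end{align*}
If $\nu$ is even, no polynomial of smaller degree has this property.
\end{thm}

Thus, modulo any given power of $\Phi_n(q)$, finitely many values of $m$ determine the congruence for all $m$.
For the shorter sum the first error term is as follows.

\begin{thm}\label{thm:half}
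Let $n>1$ be odd and $m\geqslant1$. Then, modulo $\Phi_n(q)^4$,
\begin{align*}
S_{mn-(n-1)/2}(q)&\equiv q^{\frac{1-n}2}[n]S_m(q^n)\\
&\quad+q^{\frac{1-n}2}\gamma_m[n]^3\Bigg(\frac{(m-1)(n^2-1)(1-q)^2}{24}+\sum_{k=1}^{\lfloor n/4\rfloor}\frac{q^k(1+q^{2k})}{[2k]^2}\Bigg).
\end{align*}
For $m=1$ this holds modulo $[n]\Phi_n(q)^3$.
\end{thm}

The case $m=1$ is a $q$-analogue of \eqref{eq:MZ}, because $\sum_{0<k<p/4}k^{-2}\equiv4(-1)^{(p-1)/2}E_{p-3}\pmod p$ for $p>3$.
Its proof also settles a conjecture of Guo \cite[Conjecture 5.4]{Guo4}, whose $q=1$ case is due to Wang and Hu \cite{WH}.
We state it here without parameters; the full two-parameter form is proved in Section 5.

\begin{thm}\label{thm:C2}
Let $n>1$ be odd. Then
$$
\sum_{k=0}^{(n-1)/2}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}\equiv S_n(q)\pmod{[n]\Phi_n(q)^4}.
$$
\end{thm}

Hence the left-hand side satisfies \eqref{eq:m1} too. Wei \cite[Theorem 3.1]{Wei} had expressed it, to the same modulus, by a double sum.

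Finally, we extend \eqref{eq:guoT} to all orders. Here we compare the bases $q$ and $q^{n^2}$, as is customary for $q$-binomial
coefficients (see \cite{Zu}).

\begin{thm}\label{thm:T}
Let $n,i,\nu$ be as in Theorem \ref{thm:all}, and put $\hat\gamma_m=(-2)^{m-1}\gamma_m$. There is a polynomial
$\hat P(x)\in\mathbb Q[q][x]$, of degree at most $2\nu$ in $x$, such that for all $m\geqslant1$,
$$
T_{mn-i}(q)\equiv(-1)^{\frac{n-1}2}q^{\frac{1-n^2}4}\left(\frac{[n^2]}nT_m(q^{n^2})+\hat\gamma_m[n]^3\hat P(m)\right)\pmod{\Phi_n(q)^{\nu+4}}.
$$
For $i=\nu=0$ one may take
$$
\hat P=\sum_{k=1}^{(n-1)/2}\frac{q^{2k}(q^2;q^2)_k}{[2k]^2(q;q^2)_k}.
$$
\end{thm}

The case $m=1$, $i=\nu=0$ was obtained in another form by Guo \cite[Theorem 1.2]{GuoE}.

We start from the two $q$-WZ pairs of \cite{Guo} and expand at a root of unity, an idea taken from \cite{GZ19,Zu}.
Each Taylor coefficient is simplified by polynomial reduction (compare \cite{HMZ}). A pole argument of the kind underlying
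Gosper's algorithm \cite{PWZ} then shows that only a boundary term survives.

Section 2 collects the identities and expansions that we need. Theorem \ref{thm:five} and Corollary \ref{cor:p} are proved in
Section 3, Theorem \ref{thm:all} in Section 4, Theorems \ref{thm:half} and \ref{thm:C2} in Section 5, and Theorem \ref{thm:T} in
Section 6. In Section 7 we discuss the sharpness of the moduli and some open problems.

\section{Preliminaries}
We use the symmetric notation $\{x\}=q^{x/2}-q^{-x/2}$ and $\langle x\rangle=(q^{x/2}+q^{-x/2})/2$, for which
\begin{align}
\{x+y\}\{x-y\}=\{x\}^2-\{y\}^2,\qquad 2\langle x\rangle\{y\}=\{x+y\}-\{x-y\}.\label{eq:trig}
\end{align}
Let $\{k\}!=\prod_{j=1}^k\{j\}$, $\OO_k=\prod_{j=1}^k\{2j-1\}$ and $\EE_k=\prod_{j=1}^k\{2j\}$. Then
\begin{align*}
\sigma_N(q)&:=\{1\}S_N(q)=\sum_{k=0}^{N-1}\{3k+1\}c_k(q),& c_k(q)&=\frac{\OO_k^3}{\{k\}!^2\EE_k},\\
\hat\sigma_N(q)&:=q^{\frac14}\{1\}T_N(q)=\sum_{k=0}^{N-1}\{3k+1\}\hat c_k(q),& \hat c_k(q)&=(-1)^kq^{\frac{3k^2+3k+1}4}\frac{\OO_k^3}{\{k\}!^3}.
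\end{align*}
We abbreviate $c_m=c_m(1)$, $s_m=S_m(1)$, $\hat c_m=\hat c_m(1)$ and $\hat s_m=T_m(1)$.

\begin{lem}
Let $N\geqslant1$. Then
\begin{align}
\sigma_N(q)&=\sum_{\substack{k,l\geqslant0\\k+l=N-1}}\langle k-l\rangle\tau_{k,l},&
\tau_{k,l}&=\frac{\OO_N\OO_k^2\OO_l^2}{\{N-1\}!^2\EE_{N-1}},\label{eq:conv}\\
\hat\sigma_N(q)&=\sum_{\substack{0\leqslant j<N\\N-j\ {\rm odd}}}\hat\tau_{N,j},&
\hat\tau_{N,j}&=(-1)^{N-1}q^{\frac{N^2+2Nj+j}4}\frac{\OO_N\OO_{(N+j-1)/2}^2}{\{N-1\}!^2\{j\}!}.\label{eq:convT}
\end{align}
\end{lem}
\pf In our notation, the $q$-WZ pair of \cite[Section 3]{Guo} becomes
\begin{align*}
F_k(x)&=\{x+3k+1\}\frac{\OO_k\prod_{j=1}^k\{x+2j-1\}^2}{\{k\}!^2\EE_k},\\
G_k(x)&=2\langle x+k-1\rangle\frac{\OO_k\prod_{j=1}^{k-1}\{x+2j-1\}^2}{\{k-1\}!^2\EE_{k-1}},\qquad G_0(x)=0.
\end{align*}
It satisfies $F_k(x)-F_k(x-2)=G_{k+1}(x)-G_k(x)$. Indeed, up to a common factor this reads
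\begin{align*}
&\{x+3k+1\}\{x+2k-1\}^2-\{x+3k-1\}\{x-1\}^2\\
&\qquad=2\langle x+k\rangle\{2k+1\}\{x+2k-1\}^2-2\langle x+k-1\rangle\{2k\}\{k\}^2,
\end{align*}
which follows from \eqref{eq:trig}. So $\Sigma(x)=\sum_{k=0}^{N-1}F_k(x)$ satisfies $\Sigma(x)-\Sigma(x-2)=G_N(x)$.
Since $G_N(2-2N-x)=G_N(x)$, the function $\Sigma(x)+\Sigma(-2N-x)$ is invariant under $x\mapsto x-2$. It is an odd Laurent polynomial
in $q^{x/2}$, and hence is zero. Therefore
$$
2\sigma_N(q)=\Sigma(0)-\Sigma(-2N)=\sum_{k=0}^{N-1}G_N(-2k),
$$
which is \eqref{eq:conv}. The identity \eqref{eq:convT} is a rewriting of
$$
T_N(q)=\frac{(-1)^{N-1}(q;q^2)_N}{(1-q)(q;q)_{N-1}^2}\sum_{\substack{0\leqslant j<N\\N-j\ {\rm odd}}}\frac{q^j(q;q^2)_{(N+j-1)/2}^2}{(q;q)_j}.
$$
This is trivial for $N=1$. For $N>1$ it is \cite[(5.2)]{Guo} with $N-1$ in place of $N$ and $j=N+1-2k$.
\qed

Now fix an odd integer $n\geqslant1$ and a primitive $n$-th root of unity $\omega$, and put
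$$
h=\frac{n-1}2,\qquad q^{1/4}=\omega e^{t/(4n)},\qquad\text{so that}\quad q^{n/4}=e^{t/4}.
$$
An element of $\mathbb Q(q)$ is congruent to $0$ modulo $\Phi_n(q)^\nu$ if and only if its expansion lies in $t^\nu\mathbb C[[t]]$.
We call a function of integer variables $x,y,\ldots$ {\it regular} if it is given by an element of $\mathbb C[x,y,\ldots][[t]]$.
Arbitrary values may then be substituted for the variables. For example, $\{nx+j\}$ and $\langle nx+j\rangle$ are power series in $t$
and $xt$, and so is $1/\{nx+j\}$ if $n\nmid j$. For functions of one variable $x$, we give the monomial $x^jt^\nu$ the {\it weight} $j-3\nu/2$.

We have $\{j+n\}\equiv\{j\}\equiv-\{n-j\}\pmod t$, and so $\theta:=(-1)^h\OO_h/\EE_h\equiv1\pmod t$. Define
$$
\alpha(x)=\prod_{j=1}^h\left(1-\frac{\{nx\}^2}{\{2j-1\}^2}\right),\quad
\beta(x)=\prod_{j=1}^h\left(1-\frac{\{nx\}^2}{\{2j\}^2}\right),\quad
\eta(x)=\frac{\{nx\}}{xt}.
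$$
These are power series in $t$ and $x^2t^2$ that equal $1$ at $x=0$. As $\sum_{j=1}^{n-1}\csc^2(\pi j/n)=(n^2-1)/3$,
\begin{align}
\alpha(x)\equiv\beta(x)\equiv1+\frac{n^2-1}{24}x^2t^2,\qquad\eta(x)\equiv1+\frac{x^2t^2}{24}\pmod{t^3}.\label{eq:second}
\end{align}
Let $X(y)=\prod_{l=0}^{y-1}\alpha(2l+1-y)^{1/2}$, with square roots congruent to $1$ modulo $t$. Define $Y(y)$ and $Z(y)$ in the same way from
$\beta$ and $\eta$. The logarithm of each of $X,Y,Z$ has the form
\begin{align}
\sum_{j\geqslant1}\kappa_j(t)\,t^{2j}\sum_{l=0}^{y-1}(2l+1-y)^{2j},\qquad\kappa_j(t)\in\mathbb C[[t]].\label{eq:log}
\end{align}
The inner sum is an odd polynomial in $y$ of degree $2j+1$, equal to $(y^3-y)/3$ for $j=1$. So $X,Y,Z$ are regular and congruent
to $1$ modulo $t^2$. They turn into their reciprocals under $y\mapsto-y$, and they equal $1$ at $y=0,\pm1$.
By \eqref{eq:second}, up to terms of negative weight, $\log X$ and $\log Y$ equal $(n^2-1)y^3t^2/144$, and $\log Z$ equals $y^3t^2/144$.

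\begin{lem}\label{lem:prod}
For integers $m\geqslant0$ we have
\begin{align*}
\OO_{mn}&=t^m(2m-1)!!\,Z(2m)\cdot(-1)^{hm}\EE_h^{2m}\,Y(2m),\\
\EE_{mn}&=t^m(2m)!!\,Z(2m+1)\cdot(-1)^{hm}\OO_h^{2m}X(2m),\\
\{mn\}!&=t^mm!\,Z(m)Z(m+1)\cdot(\OO_h\EE_h)^mX(m)Y(m),\\
\OO_{mn+h}^2&=t^{2m}(2m-1)!!^2Z(2m)^2\cdot\OO_h^{4m+2}X(2m+1)^2.
\end{align*}
For $m\geqslant1$, replacing $m$ by $m-1$ to the left of the dot in the second and third formulas gives $\EE_{mn-1}$ and $\{mn-1\}!$.
\end{lem}
\pf The factors $\{j\}$ with $n\mid j$ give the expressions to the left of the dots. For the other factors, \eqref{eq:trig} yields
$$
\prod_{\substack{|j|<n\\ j\ {\rm odd}}}\{nx+j\}=(-1)^h\OO_h^2\,\alpha(x),\qquad
\prod_{\substack{0<|j|<n\\ j\ {\rm even}}}\{nx+j\}=(-1)^h\EE_h^2\,\beta(x).
$$
Multiplying these over $x=1,3,\ldots,2m-1$ gives the formulas for $\EE_{mn}$ and $\OO_{mn}$, respectively. Multiplying both over
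$x=1-m,3-m,\ldots,m-1$ gives the square of the third formula, and the sign is fixed by $\{j+n\}\equiv\{j\}\pmod t$.
Multiplying the first over $x=-2m,2-2m,\ldots,2m$ gives the last formula.
\qed

The following lemma serves for both sums. Let $\lambda=2$, so that $\gamma_m=\lambda m^3c_m$ and $\gamma_{m+1}=(2m+1)^3c_m$.
The same relations hold for $\hat\gamma_m$ and $\hat c_m$ with $\lambda=-1$. Put
$$
(MR)(x)=(2x+1)^3R(x+1)-\lambda x^3R(x).
$$
The operator $M$ multiplies the leading term of a nonzero polynomial by $(8-\lambda)x^3$.

\begin{lem}\label{lem:gosper}
Let $A,B\in\mathbb C(x)$ and $J\in\mathbb C[x]$. Suppose that $D_m=A(m)s_m+B(m)\gamma_m$ satisfies $D_{m+1}-D_m=J(m)c_m$ for all $m\geqslant1$.
Then $A$ is constant, $B$ is a polynomial, and $J=(3x+1)A+MB$. The same is true for $\hat s_m,\hat\gamma_m,\hat c_m$ with $\lambda=-1$.
\end{lem}
\pf First, a rational function $R$ is a polynomial whenever $MR$ is. Otherwise, take a class of $\mathbb C/\mathbb Z$ containing poles
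of $R$, and let $x_0$ and $x_1$ be the rightmost and leftmost poles in it. As $MR$ has no pole at $x_0$, we get $x_0=0$. As it has no pole at
$x_1-1$, we get $x_1=\frac12$. These lie in different classes, a contradiction.

Consequently $s_m/\gamma_m$ does not agree with a rational function $R(m)$ for all large $m$. For then $MR=3x+1$, which is impossible
for a polynomial $R$. On the other hand,
$$
J(m)c_m=\big(A(m+1)-A(m)\big)s_m+\big((3m+1)A(m+1)+(MB)(m)\big)c_m.
$$
Hence $A(x+1)=A(x)$, so $A$ is constant. Then $MB=J-(3x+1)A$ is a polynomial, and so is $B$.
\qed

\section{Proof of Theorem \ref{thm:five}}
Put $\Delta_m=\sigma_{mn}(q)-\sigma_m(q^n)$. In Steps 1--4 we allow $n=1$.

\medskip
\noindent{\it Step 1: splitting the sum.} In \eqref{eq:conv} with $N=mn$, write $k=an+h+i$ and $l=bn+h-i$, where $a,b\geqslant0$,
$a+b=m-1$ and $|i|\leqslant h$. Let $u=a-b$, so that $2a+1=m+u$, $2b+1=m-u$ and $k-l=nu+2i$. Lemma \ref{lem:prod} gives
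$\tau_{k,l}=t\,w_{a,b}V\,\Pi\,\rho_i^2$, where
\begin{gather*}
w_{a,b}=\gamma_m\frac{(2a-1)!!^2(2b-1)!!^2}{(2m-1)!!^2},\qquad
V=\frac{Z(2m)Z(m+u-1)^2Z(m-u-1)^2}{Z(m-1)^2Z(m)^2Z(2m-1)},\\[3pt]
\Pi=\frac{Y(2m)X(m+u)^2X(m-u)^2}{X(2m)X(m)^2Y(m)^2},\qquad
\rho_{\pm i}=\prod_{j=1}^i\frac{\{n(m\pm u)+2j-2\}}{\{n(m\mp u)-2j\}}\quad(0\leqslant i\leqslant h).
\end{gather*}
The case $n=1$ reads $\sigma_m(e^t)=t\sum w_{a,b}V\cosh(ut/2)$. In particular, $\sum w_{a,b}=s_m$. Subtracting, we obtain
\begin{align}
\Delta_m=t\sum_{a+b=m-1}w_{a,b}\,VW,\qquad W(m,u)=\Pi\sum_{i=-h}^h\langle nu+2i\rangle\rho_i^2-\langle nu\rangle.\label{eq:split}
\end{align}
The functions $V$ and $W$ are regular in $(m,u)$ and even in $u$. We have $V\equiv\Pi\equiv1\pmod{t^2}$, and $t\mid\rho_i$ for $i\ne0$. Hence
\begin{align}
W\equiv0,\qquad\sigma_{mn}(q)\equiv ts_m\pmod{t^2}.\label{eq:first}
\end{align}
At $m=0$ we have $\Pi=1$, and the product $\rho_i^2$ telescopes to $\{nu\}^2/\{nu+2i\}^2$. Thus
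\begin{align}
W(0,u)=\{nu\}^2\,\Psi(u),\qquad\Psi(u)=\sum_{0<|i|\leqslant h}\frac{\langle nu+2i\rangle}{\{nu+2i\}^2}.\label{eq:W0}
\end{align}
Since $\Psi$ is a power series in $t$ and $ut$ that is even in $u$,
\begin{align}
\Psi(u)\equiv\Psi(0)=K:=\sum_{k=1}^h\frac{q^k+q^{-k}}{\{2k\}^2}\pmod{t^2}.\label{eq:K}
\end{align}

\noindent{\it Step 2: the increment in $m$.} By Lemma \ref{lem:prod},
\begin{align}
\frac{c_{mn}(q)}{c_m}=\frac{\theta^{-4m}\,Y(2m)^3}{X(m)^2Y(m)^2X(2m)}\cdot\frac{Z(2m)^3}{Z(m)^2Z(m+1)^2Z(2m+1)}.\label{eq:c}
\end{align}
This is regular, is congruent to $1$ modulo $t$, and equals $e^{n^2m^3t^2/12}$ plus terms of negative weight. Moreover,
$$
\sigma_{(m+1)n}(q)-\sigma_{mn}(q)=c_{mn}(q)\sum_{i=0}^{n-1}\{3mn+3i+1\}\prod_{j=1}^i\frac{\{2mn+2j-1\}^3}{\{mn+j\}^2\{2mn+2j\}}.
$$
The last sum is a power series in $t$ and $mt$. By \eqref{eq:first}, it is congruent to $(3m+1)t$ modulo $t^2$. So the increment is
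$c_m(3mt\,e^{n^2m^3t^2/12}+\cdots)$, where the dots stand for a regular function whose terms have weight at most $-1$.
Subtracting the case $n=1$ gives
\begin{align}
\Delta_{m+1}-\Delta_m=c_mJ(m),\qquad J(m)=3mt\big(e^{n^2m^3t^2/12}-e^{m^3t^2/12}\big)+\cdots.\label{eq:J}
\end{align}

\noindent{\it Step 3: polynomial reduction.} For an odd polynomial $f(u)$, define the even polynomial
$$
(Lf)(u)=(m+u)^2f(u+1)-(m-u)^2f(u-1).
$$
Let $y_a=(2a-1)!!^2(2m-2a-1)!!^2/(2m-1)!!^2$. Then $(m+u)^2w_{a,b}=\gamma_my_{a+1}$ and $(m-u)^2w_{a,b}=\gamma_my_a$.
Since $u=2a+1-m$ and $y_0=y_m=1$, the sum $\sum w_{a,b}(Lf)(u)$ telescopes to $2\gamma_mf(m)$.

The polynomial $L(u^{2j-1})$ has degree $2j$ and leading coefficient $2(2m+2j-1)$. Therefore every $F\in\mathbb C[m,u^2]$ can be
written as $F=A(m)+Lf$, where $A$ and the coefficients of $f$ are rational functions of $m$ with poles only at negative half-integers. It follows that
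\begin{align}
\sum_{a+b=m-1}w_{a,b}F(m,u)=A(m)s_m+2f(m)\gamma_m.\label{eq:red}
\end{align}
Also $A(0)=F(0,0)$, because $Lf$ vanishes at $m=u=0$.

Take for $F$ the coefficient of any power of $t$ in $VW$. By \eqref{eq:split} and \eqref{eq:J}, Lemma \ref{lem:gosper} applies to \eqref{eq:red}.
It shows that $2f(m)$ is a polynomial in $m$ and that $A$ is constant. This constant is $F(0,0)$, which is $0$ by \eqref{eq:W0}.
Since $t^2\mid W$, we conclude that
\begin{align}
\Delta_m=t^3\gamma_mB(m),\qquad\text{where $B$ is regular and $t^3MB=J$.}\label{eq:exact}
\end{align}

\noindent{\it Step 4: the first two coefficients of $B$.} Modulo $t^4$,
$$
VW\equiv\Pi-1+\sum_{0<|i|\leqslant h}\langle nu+2i\rangle\rho_i^2.
$$
Let $F$ be the coefficient of $t^2$ or $t^3$ in $VW$. It has total degree at most $3$ in $(m,u)$, by \eqref{eq:log} and because the
last sum is a power series in $t,mt,ut$. So $F=F_0(m)+F_1(m)u^2$ with $\deg F_1\leqslant1$. Since $L(u)=(4m+2)u^2+2m^2$, the reduction gives
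$$
2f(m)=\frac{mF_1(m)}{2m+1}.
$$
This is a polynomial by Step 3, which forces $F_1(m)=(2m+1)F_1(0)$ and $2f(m)=mF_1(0)$. By \eqref{eq:W0} and \eqref{eq:K}, we have
$W(0,u)\equiv Kt^2u^2\pmod{t^4}$. Hence
\begin{align}
B(m)\equiv mK\pmod{t^2}.\label{eq:B}
\end{align}
For $N=mn$, put
$$
H_N^{(n)}(q)=\sum_{\substack{|j|<N,\ n\nmid j\\N-j\ {\rm odd}}}\frac{\langle j\rangle}{\{j\}^2}=\sum_{a+b=m-1}\Psi(a-b).
$$
By \eqref{eq:K}, this is also congruent to $mK$ modulo $t^2$, and so
\begin{align}
\sigma_N(q)\equiv\sigma_m(q^n)+t^3\gamma_mH_N^{(n)}(q)\pmod{t^5}.\label{eq:local}
\end{align}

\noindent{\it Step 5: the other cyclotomic factors.} Let $d$ be odd with $n\mid d\mid N$, and now expand at a primitive $d$-th root of
unity: $q^{1/4}=\omega e^{t/(4d)}$. Then $q^{n/4}=\omega^ne^{t/(4d/n)}$ is the corresponding expansion of order $d/n$, with the same $t$.
Apply \eqref{eq:local} to $\sigma_N(q)$ with $d$ in place of $n$, and to $\sigma_m(q^n)$ with $d/n$ in place of $n$. The term $\sigma_{N/d}(q^d)$
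cancels in the difference, and $H_N^{(d)}(q)-H_m^{(d/n)}(q^n)=H_N^{(n)}(q)$. Thus
\begin{align}
\sigma_N(q)\equiv\sigma_m(q^n)+t^3\gamma_{N/d}H_N^{(n)}(q)\pmod{t^5}.\label{eq:d}
\end{align}
Let $C_m(q)=\{m\}^2\{2m\}c_m(q)$. By \eqref{eq:c} for the order $d/n$, we have $C_m(q^n)\equiv t^3\gamma_{N/d}$ modulo $t^4$.
For $d=n$ this holds modulo $t^5$, since then $\theta=1$. Therefore
$$
\sigma_N(q)\equiv\sigma_m(q^n)+C_m(q^n)H_N^{(n)}(q)
$$
modulo $t^4$ for every $d$, and modulo $t^5$ for $d=n$. Division by $\{1\}$ turns this into \eqref{eq:main}, because
$\{n\}=\{1\}q^{(1-n)/2}[n]$, $C_m(q)=\{1\}^3q^{(m+3)/2}\Gamma_m(q)$, and
$$
\{1\}^2H_N^{(n)}(q)=q^{-\frac{N+3}2}\sum_{\substack{0\leqslant k<N\\n\nmid2k+1}}\frac{q^{k+1}}{[2k+1-N]^2}.
$$

Finally, let $m$ be odd. Up to a power of $q^{1/2}$, the term $c_k(q)$ is the cube of the polynomial $(q;q)_{2k}/(q;q)_k^2$ divided by
$(-q;q)_k^4$. So its denominator has no cyclotomic factor of odd index. By \eqref{eq:guo}, both $S_N(q)$ and $[n]S_m(q^n)$ are therefore divisible by $[N]$.
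Also $[n]^3\Gamma_m(q^n)$ is divisible by $[N]^3$, while the sum in \eqref{eq:main} has at most double poles at roots of unity.
So \eqref{eq:main} holds modulo $[N]$. The case $m=1$ is \eqref{eq:m1}.
\qed

\noindent{\it Proof of Corollary \ref{cor:p}.} Take $n=p$ and $m=p^{r-1}$. All terms of \eqref{eq:main} are quotients of integer polynomials
whose denominators are prime to $p$ at $q=1$. The modulus is monic and has the value $p^{4r+1}$ at $q=1$. Hence
$$
S_{p^r}(1)-pS_{p^{r-1}}(1)\equiv\frac{p^3\gamma_m}2\sum_{\substack{0<k<p^r/2\\p\nmid k}}\frac1{k^2}\pmod{p^{4r+1}}.
$$
Here $p^{3r}$ divides $p^3\gamma_m$. Modulo $p^r$, twice the last sum is congruent to the sum of $k^2$ over $0<k<p^r$ with $p\nmid k$, which is
divisible by $p^{r-\delta_{p,3}}$.
\qed

\noindent{\it Remark.} For $m=1$, Step 1 gives the identity
$$
\sigma_n(q)=\{n\}\prod_{j=1}^{n-1}\left(1-\frac{\{n\}^2}{\{j\}^2}\right)^{(-1)^j}
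\Bigg(1+\sum_{k=1}^h(q^k+q^{-k})\prod_{j=1}^k\frac{\{n+2j-2\}^2}{\{n-2j\}^2}\Bigg).
$$
None of its denominators vanishes at $t=0$, so it can be expanded directly to any order.

\section{Proof of Theorem \ref{thm:all}}
Since $M$ multiplies leading terms by $6m^3$, it follows from \eqref{eq:J} and \eqref{eq:exact} that
\begin{align}
B(m)=\frac{e^{n^2m^3t^2/12}-e^{m^3t^2/12}}{2m^2t^2}+(\text{terms of weight less than }1).\label{eq:lead}
\end{align}
For $0\leqslant i\leqslant h$ we have
$$
\sigma_{mn}(q)-\sigma_{mn-i}(q)=C_{mn}(q)\sum_{j=1}^i\frac{\{3mn-3j+1\}}{\{2mn-1\}^3}\prod_{l=1}^{j-1}\frac{\{mn-l\}^2\{2mn-2l\}}{\{2mn-2l-1\}^3}.
$$
Here $2l+1<n$, so the sum is a power series in $t$ and $mt$. By \eqref{eq:c}, the right-hand side is $t^3\gamma_m$ times a regular function
whose terms have weight at most $0$. Hence
$$
B^{(i)}(m)=\frac{\sigma_{mn-i}(q)-\sigma_m(q^n)}{t^3\gamma_m}
$$
is regular and also has the form \eqref{eq:lead}. Its coefficient of $t^\nu$ thus has degree at most $r=1+\lfloor3\nu/2\rfloor$, with equality
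for even $\nu$. For later use we note that, by \eqref{eq:B},
\begin{align}
B^{(i)}(m)\equiv B^{(i)}(1)+(m-1)K\pmod t.\label{eq:Bi}
\end{align}

Now consider the rational functions
$$
R_m(q)=\frac{S_{mn-i}(q)-q^{(1-n)/2}[n]S_m(q^n)}{\gamma_m[n]^3}=\frac{t^3}{\{1\}[n]^3}B^{(i)}(m).
$$
The factor $t^3/(\{1\}[n]^3)$ is a unit of $\mathbb C[[t]]$ independent of $m$. So Lagrange interpolation gives, for all $m\geqslant1$,
\begin{align}
R_m(q)\equiv\sum_{j=1}^{r+1}R_j(q)\prod_{\substack{1\leqslant l\leqslant r+1\\l\ne j}}\frac{m-l}{j-l}\pmod{\Phi_n(q)^{\nu+1}}.\label{eq:lagrange}
\end{align}
Each $R_j(q)$ has denominator prime to $\Phi_n(q)$ and may be replaced by a congruent element of $\mathbb Q[q]$. This defines $P$.
A polynomial of smaller degree would force the coefficient of $t^\nu$ in $B^{(i)}$ to have degree less than $r$, which is false for even $\nu$.
\qed

\section{Proofs of Theorems \ref{thm:half} and \ref{thm:C2}}
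In this section $a$ and $b$ are indeterminates, and $(x,y,\ldots;q)_k=(x;q)_k(y;q)_k\cdots$. Put $z=a+1/a-2$. Since
$(1-aq^j)(1-q^j/a)=q^j(\{j\}^2-z)$, the sums
\begin{align*}
f_N(z)&=\sum_{k=0}^{N-1}[3k+1]\frac{(aq,q/a,q;q^2)_k(q/b;q)_k}{(aq,q/a,q;q)_k(bq^2;q^2)_k}b^kq^{-\binom{k+1}2},\\
g(z)&=\sum_{k=0}^h[4k+1]\frac{(aq,q/a,q/b,q;q^2)_k}{(aq^2,q^2/a,bq^2,q^2;q^2)_k}b^k
\end{align*}
are rational functions of $z$, bounded at infinity. Their poles are simple and lie among the points $\{2k\}^2$ with $0<2k<N$ and $0<2k<n$, respectively.

We use two known evaluations (see \cite[Lemmas 2.2 and 4.1]{Guo4}, which go back to \cite{GZ19,GS}). For odd $l\geqslant1$ and $a=q^l$, the terms of
either series with $0\leqslant k\leqslant(l-1)/2$ add up to
$$
v(l)=\frac{\{l\}}{\{1\}}\prod_{j=1}^{(l-1)/2}\frac{b-q^{2j}}{1-bq^{2j}}.
$$
As $(q^{1-l};q^2)_k=0$ for $k>(l-1)/2$, we get, for odd $l$,
\begin{align}
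f_N(\{l\}^2)=v(l)\quad(N\leqslant l<2N),\qquad g(\{l\}^2)=v(l)\quad(1\leqslant l\leqslant n).\label{eq:nodes}
\end{align}
Taken together, these values determine the two functions.

\begin{lem}\label{lem:int}
Let $\varepsilon=\pm1$ and $0\leqslant r\leqslant h$. Let $f(z)$ be a rational function over $\mathbb C(b)((t))$, bounded at infinity, whose
poles are simple and lie among $\{2\}^2,\{4\}^2,\ldots,\{2r\}^2$. Suppose that $y_k=f(\{n+2\varepsilon k\}^2)$ lies in $\mathbb C(b)[[t]]$ for
$0\leqslant k\leqslant r$, and that $t\mid y_0$. Then
$$
f(z)=y_0+\{n\}(z-\{n\}^2)\sum_{k=1}^r\frac{\xi_k}{z-\{2k\}^2},\qquad\text{where}\quad\xi_k\equiv\varepsilon y_k\frac{\{4k\}}{\{2k\}^2}\pmod t.
$$
\end{lem}
\pf The partial fraction expansion of $(f(z)-y_0)/(z-\{n\}^2)$ gives a formula of this shape. Its coefficients satisfy
$$
\sum_{l=1}^r\frac{\{n\}\,\xi_l}{\{n+2\varepsilon k\}^2-\{2l\}^2}=\frac{y_k-y_0}{\{n+2\varepsilon k\}^2-\{n\}^2}\qquad(1\leqslant k\leqslant r).
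$$
By \eqref{eq:trig}, the denominator on the left is a unit for $l\ne k$ and equals $\{n\}\{n+4\varepsilon k\}$ for $l=k$.
So the matrix of this system has entries in $\mathbb C[[t]]$, and modulo $t$ it is diagonal with the nonzero entries $\varepsilon/\{4k\}$.
The right-hand side is congruent to $y_k/\{2k\}^2$, and the lemma follows.
\qed

\noindent{\it Proof of Theorem \ref{thm:half}.} Apply Lemma \ref{lem:int} to $f=\{1\}f_{h+1}$ with $b=1$, $\varepsilon=-1$ and
$r=\lfloor h/2\rfloor=\lfloor n/4\rfloor$. By \eqref{eq:nodes} we have $y_k=\{n-2k\}$, and so $\xi_k\equiv q^k+q^{-k}\pmod t$. Setting $z=0$ gives
$$
\sigma_{h+1}(q)\equiv\{n\}+\{n\}^3K'\pmod{t^4},\qquad K'=\sum_{k=1}^{\lfloor n/4\rfloor}\frac{q^k+q^{-k}}{\{2k\}^2}.
$$
Thus $B^{(h)}(1)\equiv K'\pmod t$. Comparing \eqref{eq:B} with \eqref{eq:lead} shows that $K\equiv(n^2-1)/24\pmod t$, in agreement with
\cite[Lemma 2.5]{Guo}. Hence \eqref{eq:Bi} yields
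$$
\sigma_{mn-h}(q)\equiv\sigma_m(q^n)+t^3\gamma_m\left(\frac{(m-1)(n^2-1)}{24}+K'\right)\pmod{t^4}.
$$
It remains to divide by $\{1\}$ and use $t^3/\{1\}\equiv q^{(1-n)/2}(1-q)^2[n]^3\pmod{t^4}$. For $m=1$, the right-hand side in the theorem is
visibly divisible by $[n]$, and so is the left-hand side by \eqref{eq:guo}.
\qed

\noindent{\it Proof of Theorem \ref{thm:C2}.} The full statement of \cite[Conjecture 5.4]{Guo4} is
\begin{align}
g(z)\equiv f_n(z)\pmod{[n]\Phi_n(q)(1-aq^n)(a-q^n)(b-q^n)}.\label{eq:param}
\end{align}
It is shown in \cite[Section 5]{Guo4} that this holds modulo $[n](1-aq^n)(a-q^n)(b-q^n)$, so we need only prove it modulo $\Phi_n(q)^2$.
Apply Lemma \ref{lem:int} with $r=h$, to $f_n$ with $\varepsilon=1$ and to $g$ with $\varepsilon=-1$. By \eqref{eq:nodes}, $y_k=v(n+2\varepsilon k)$ in both cases.
The factors $(b-q^{2j})/(1-bq^{2j})$ with indices $j$ and $n-j$ are reciprocal modulo $t$, so their product over $h-k<j\leqslant h+k$ is congruent to $1$. Hence
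$$
v(n+2k)\equiv-v(n-2k)\pmod t.
$$
The two functions therefore have the same $y_0$, and the same $\xi_k$ modulo $t$. So $f_n\equiv g\pmod{t^2}$, which proves \eqref{eq:param}.
At $a=b=1$ the denominators of both sums remain prime to $\Phi_n(q)$, and we obtain the theorem modulo $\Phi_n(q)^5$.
Both of its sides are divisible by $[n]$, by \eqref{eq:guo} and \cite[(1.3)]{Guo4}.
\qed

\section{Proof of Theorem \ref{thm:T}}
In \eqref{eq:convT} with $N=mn$, write $j=nu+2k$, where $0\leqslant u<m$, $m-u$ is odd and $|k|\leqslant h$. Then
$\hat\tau_{N,j}=\hat\tau_{N,nu}\,\hat\rho_k$, where for $0\leqslant k\leqslant h$,
\begin{align*}
\hat\rho_k&=q^{(2N+1)k/2}\,\frac{\prod_{l=1}^k\{n(m+u)+2l-2\}^2}{\prod_{l=1}^{2k}\{nu+l\}},\\[3pt]
\hat\rho_{-k}&=q^{-(2N+1)k/2}\,\frac{\prod_{l=1}^{2k}\{nu-l+1\}}{\prod_{l=1}^k\{n(m+u)-2l\}^2}.
\end{align*}
The pairs with $u=0$ and $k<0$ do not correspond to terms of \eqref{eq:convT}, but for them $\hat\rho_k=0$. By Lemma \ref{lem:prod},
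\begin{align*}
\hat\tau_{N,nu}&=(-1)^ht\,\hat w_u\,\theta^ue^{(nm^2+2nmu+u)t/4}\,\frac{Y(2m)X(m+u)^2}{X(m)^2Y(m)^2X(u)Y(u)}\\
&\quad\times\frac{Z(2m)Z(m+u-1)^2}{Z(m-1)^2Z(m)^2Z(u)Z(u+1)},
\end{align*}
where $\hat w_u=(-1)^{m-1}(2m-1)!!\,(m+u-2)!!^2/((m-1)!^2u!)$. For $k\ne0$, the function $\hat\rho_k$ is divisible by $t$ and vanishes at $m=u=0$. Therefore
\begin{align}
\hat\sigma_{mn}(q)=(-1)^ht\sum_u\hat w_u\hat W(m,u),\label{eq:splitT}
\end{align}
with $\hat W$ regular, $\hat W\equiv1\pmod t$ and $\hat W(0,0)=1$. The case $n=1$ shows that $\sum_u\hat w_u=\hat s_m$.

Lemma \ref{lem:prod} also gives
\begin{align}
\frac{\hat c_{mn}(q)}{\hat c_m}=q^{1/4}e^{3(nm^2+m)t/4}\left(\frac{\theta^{-m}\,Y(2m)Z(2m)}{X(m)Y(m)Z(m)Z(m+1)}\right)^3.\label{eq:cT}
\end{align}
Since $\hat c_k(q)/\hat c_{k-1}(q)=-q^{3k/2}\{2k-1\}^3/\{k\}^3$, the increment $\hat\sigma_{(m+1)n}(q)-\hat\sigma_{mn}(q)$ is $\hat c_{mn}(q)$ times a
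power series in $t$ and $mt$. By \eqref{eq:splitT}, the increment is congruent to $(-1)^h(3m+1)\hat c_mt$ modulo $t^2$. So
\begin{align}
\hat\sigma_{(m+1)n}(q)-\hat\sigma_{mn}(q)=(-1)^h\hat c_m\,e^{3nm^2t/4}\big(3mt\,e^{n^2m^3t^2/8}+\cdots\big),\label{eq:incT}
\end{align}
where the dots again stand for terms of weight at most $-1$.

Let $\hat\Delta_m=\hat\sigma_{mn}(q)-(-1)^h\hat\sigma_m(q^{n^2})/n$. To expand $\hat\sigma_m(q^{n^2})$, we take the case $n=1$ of \eqref{eq:splitT} and
\eqref{eq:incT} and replace $t$ by $nt$. The displayed main terms of \eqref{eq:incT} then cancel, and we get
$$
\hat\Delta_m=\sum_u\hat w_uU(m,u),\qquad\hat\Delta_{m+1}-\hat\Delta_m=\hat c_m\,e^{3nm^2t/4}\hat J(m).
$$
Here $U$ and $\hat J$ are regular, $U(0,0)=0$, and the coefficient $\hat J_\nu$ of $t^\nu$ in $\hat J$ has degree at most $3\nu/2-1$.

For a polynomial $f(u)$, put $\hat Lf=(m+u)^2f(u+2)-u(u-1)f(u)$. Since $(m+u)^2\hat w_u=(u+2)(u+1)\hat w_{u+2}$, the sum
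$\sum_u\hat w_u\hat Lf$ telescopes to $\hat\gamma_mf(m+1)$. The polynomial $\hat L(u^j)$ has degree $j+1$ and leading coefficient $2m+2j+1$, and it vanishes at $m=u=0$.
So the coefficient of each power of $t$ in $\hat\Delta_m$ is a combination of $\hat s_m$ and $\hat\gamma_m$ with coefficients in $\mathbb C(m)$,
the first of which vanishes at $m=0$. Lemma \ref{lem:gosper} now gives
$$
\hat\Delta_m=\hat\gamma_m\hat B(m),\qquad\text{where $\hat B$ is regular and }M\hat B=e^{3nm^2t/4}\hat J.
$$
The first nonzero $\hat J_\nu$ is the image of a polynomial under $M$, so it has degree at least $3$. Hence $\hat J_0=\hat J_1=\hat J_2=0$.
For $\nu\geqslant3$ we have $\deg\hat J_\nu\leqslant\lfloor3\nu/2\rfloor-1\leqslant2\nu-3$. It follows that $t^3\mid\hat B$, and that the
coefficient of $t^\nu$ in $\hat B/t^3$ has degree at most $2\nu$.

For $0\leqslant i\leqslant h$, the difference $\hat\sigma_{mn}(q)-\hat\sigma_{mn-i}(q)$ is $\{mn\}^3\hat c_{mn}(q)$ times a power series in $t$ and $mt$.
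By \eqref{eq:cT}, its quotient by $t^3\hat\gamma_m$ is regular and obeys the same degree bound. Finally,
$$
\frac{\hat\sigma_m(q^{n^2})}{q^{1/4}\{1\}}=q^{\frac{1-n^2}4}[n^2]T_m(q^{n^2}),\qquad
\frac{t^3}{q^{1/4}\{1\}}\equiv q^{\frac{1-n^2}4}(1-q)^2[n]^3\pmod{t^4}.
$$
Dividing by $q^{1/4}\{1\}$ and interpolating as in \eqref{eq:lagrange}, we obtain $\hat P$.

For $i=\nu=0$, the polynomial $\hat P$ is independent of $x$ and can be read off from $m=1$, $u=0$. By \eqref{eq:second},
$$
\hat\tau_{n,0}=(-1)^hq^{n^2/4}\{n\}\beta(1)\equiv(-1)^hq^{n^2/4}\frac{\{n^2\}}n=\frac{(-1)^h}n\hat\sigma_1(q^{n^2})\pmod{t^4},
$$
and for $1\leqslant k\leqslant h$,
$$
\hat\rho_k\equiv t^2q^{k/2}\frac{\EE_{k-1}^2}{\{2k\}!}=\frac{t^2q^{2k}(q^2;q^2)_k}{(1-q^{2k})^2(q;q^2)_k}\pmod{t^3}.
$$
Thus $\hat\Delta_1\equiv(-1)^ht\sum_{k=1}^h\hat\rho_k\pmod{t^4}$, which gives the stated value.
\qed

\section{Concluding remarks and open problems}
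For each $n$, the exponent $5$ of $\Phi_n(q)$ in \eqref{eq:main} is exact for all but at most four values of $m$. Indeed, by \eqref{eq:c} and \eqref{eq:lead},
the coefficient of $t^5$ in $\Delta_m-C_m(q^n)H_{mn}^{(n)}(q)$ is $\gamma_m$ times a polynomial in $m$ with leading term
$$
\left(\frac{n^4-1}{576}-\frac{n^2-1}{288}\right)m^4=\frac{(n^2-1)^2}{576}m^4.
$$

We can also determine the exact exponents in \eqref{eq:guo}. Let $n>3$ be odd, let $N=n$ or $(n+1)/2$, and let $d>1$ divide $n$.
Then the exponent of $\Phi_d(q)$ in $S_N(q)-q^{(1-n)/2}[n]$ is $3$ if $d=n$, or if $d=n/3$ and $N=(n+1)/2$. In all other cases it is $1$.

To see this, expand at $q=e^{2\pi\sqrt{-1}/d}$ and put $m=\lceil N/d\rceil$, so that $\sigma_N(q)-\{n\}\equiv(s_m-n/d)t\pmod{t^2}$.
Since $s_1=1$, $s_2=3$ and $s_m>2m-1\geqslant n/d$ for $m\geqslant3$, this vanishes precisely in the cases listed. In those cases
$\sigma_m(q^d)=\{n\}$, and the first possible term is $t^3$ times the value at $t=0$ of $K$, $K'$ or $\gamma_2(K+K')$, formed with $d$ in place of $n$. At $t=0$,
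$$
K=\frac{d^2-1}{24}>\frac{d^2}{48}>\sum_{0<k<d/4}\frac1{2\sin(2\pi k/d)\tan(2\pi k/d)}=-K',
$$
because $\sin x\tan x>x^2$ on $(0,\pi/2)$. Also $K'\ne0$ for $d>3$. So none of the three values vanishes.

Some questions remain. Beyond the orders computed above, we know $P$ and $\hat P$ only through the recurrences and interpolation formulas in the proofs,
and we have no closed form for them. The congruence \eqref{eq:d} holds to the fifth order at every $\Phi_d(q)$, but its right-hand side depends on $d$.
We have not found a simple expression, independent of $d$, that is valid modulo $\prod_d\Phi_d(q)^5$. One may also ask whether a $q$-analogue of the
third supercongruence of \cite{GuZu}, which is attached to a series for $1/\pi^2$, admits an expansion like that of Theorem \ref{thm:all}.

\begin{thebibliography}{99}
\small
\item[] Statement and equation numbers refer to the arXiv versions where these are listed.

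\bibitem{GuZu} J. Guillera and W. Zudilin, ``Divergent'' Ramanujan-type supercongruences, Proc. Amer. Math. Soc. 140 (2012), 765--777.

\bibitem{Guo} V.J.W. Guo, $q$-Analogues of two ``divergent'' Ramanujan-type supercongruences, Ramanujan J. 52 (2020), 605--624; arXiv:1802.01260.

\bibitem{Guo4} V.J.W. Guo, $q$-Supercongruences modulo the fourth power of a cyclotomic polynomial via creative microscoping, Adv. Appl. Math. 120 (2020), Art. 102078; arXiv:1912.00765.

\bibitem{GuoE} V.J.W. Guo, $q$-Analogues of some supercongruences related to Euler numbers, arXiv:2010.13526.

\bibitem{GS} V.J.W. Guo and M.J. Schlosser, Some $q$-supercongruences from transformation formulas for basic hypergeometric series, Constr. Approx. 53 (2021), 155--200.

\bibitem{GZ19} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, Adv. Math. 346 (2019), 329--358.

\bibitem{GZ21} V.J.W. Guo and W. Zudilin, Dwork-type supercongruences through a creative $q$-microscope, J. Combin. Theory Ser. A 178 (2021), Art. 105362; arXiv:2001.02311.

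\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu, and D. Zeilberger, Polynomial reduction and supercongruences, J. Symbolic Comput. 103 (2021), 127--140.

\bibitem{MZ} G.-S. Mao and T. Zhang, Proof of Sun's conjectures on super congruences and the divisibility of certain binomial sums, Ramanujan J. 50 (2019), 1--11.

\bibitem{PWZ} M. Petkov\v{s}ek, H.S. Wilf, and D. Zeilberger, $A=B$, A K Peters, Wellesley, MA, 1996.

\bibitem{Sun} Z.-W. Sun, Super congruences and Euler numbers, Sci. China Math. 54 (2011), 2509--2535.

\bibitem{WH} C. Wang and D.-W. Hu, Proof of some supercongruences concerning truncated hypergeometric series, arXiv:2010.13638.

\bibitem{Wei} C. Wei, $q$-Supercongruences from Jackson's ${}_8\phi_7$ summation and Watson's ${}_8\phi_7$ transformation, arXiv:2104.07025.

\bibitem{Zu} W. Zudilin, Congruences for $q$-binomial coefficients, Ann. Combin. 23 (2019), 1123--1135.

\end{thebibliography}

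\end{document}
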